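\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[a4paper,height=23.5cm,hmargin={2.5cm,2.0cm}]{geometry}
\def\wh{\widehat}
\def\wt{\widetilde}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\A{\mathbb A}
\def\HH{\mathbb H}
\def\x{\mathbf x}
\def\y{\mathbf y}
\def\z{\mathbf z}
\def\n{\mathbf n}
\def\bk{\mathbf k}
\def\bb{\mathbf b}
\def\bl{\mathbf l}
\def\p{\mathbf p}
\def\0{\mathbf 0}
\def\D{\mathbf D}
\def\DD{\mathfrak D}
\def\bxi{\boldsymbol\xi}
\def\bet{\boldsymbol\eta}
\def\bze{\boldsymbol\zeta}
\def\eps{\varepsilon}
\def\Ker{\operatorname{Ker}}
\def\le{\leqslant}
\def\ge{\geqslant}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\centerline{\textbf{Absolute continuity, spectral edges and homogenization}}
\centerline{\textbf{for L\'evy-type operators with periodic coefficients}}

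\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent{\bf Abstract.}\\
We study the whole spectrum of the operator
$$
(\A u)(\x)=\int_{\R^d}\mu(\x,\y)\frac{u(\x)-u(\y)}{|\x-\y|^{d+\alpha}}\,d\y,\qquad 0<\alpha<2,
$$
in $L_2(\R^d)$. The coefficient $\mu$ is measurable, symmetric, bounded, bounded away from zero and periodic in each variable. We prove that for irrational $\alpha$ the spectrum is purely absolutely continuous, for every such $\mu$ and in every dimension. For second order elliptic operators the corresponding statement is false. Some restriction on $\alpha$ is necessary, since eigenvalues occur for $d=\alpha=1$. If $d\ge2$ and $\mu$ has finitely many negative squares, for example in a medium with finitely many phases, absolute continuity holds for all $\alpha\ne1$. Next, unless $\alpha=1$ and $d$ is odd, we show that all spectral edges are non-degenerate for a generic $\mu$. At each such edge we obtain an operator-norm homogenization estimate. The effective operator is a fractional Laplacian if the edge is attained at zero quasi-momentum, and a second order differential operator otherwise. All these theorems allow an additional diffusion term with measurable coefficients and a potential.

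\bigskip
\noindent\textbf{Keywords}: L\'evy-type operators, absolutely continuous spectrum, flat bands, spectral edges, periodic homogenization, operator estimates.

\section*{Introduction}

The spectral approach treats homogenization as a property of the band functions of a periodic operator near an edge of its spectrum. For L\'evy-type operators this has been carried out at the bottom of the first band. Our aim is to deal with the rest of the spectrum.

\subsection{Problem setup. Main results}
Let $0<\alpha<2$, and let $\mu(\x,\y)=\mu(\y,\x)$ be a measurable function, $\Z^d$-periodic in each variable, with values between two positive constants. Let $\A$ be the self-adjoint operator in $L_2(\R^d)$ with the quadratic form
\begin{equation}\label{form}
a[u,u]=\frac12\int_{\R^d}\int_{\R^d}\mu(\x,\y)\frac{|u(\x)-u(\y)|^2}{|\x-\y|^{d+\alpha}}\,d\x\,d\y,\qquad u\in H^{\alpha/2}(\R^d).
\end{equation}
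Replacing $\mu$ by $\mu(\x/\eps,\y/\eps)$ gives $\A_\eps$, and replacing it by its mean value gives $\A^0$. Piatnitski, Sloushch, Suslina and Zhizhina \cite{PSSZ1} constructed the Floquet--Bloch decomposition of $\A$. From the behaviour of the first band function near its minimum they derived the estimate
\begin{equation}\label{source}
\|(\A_\eps+I)^{-1}-(\A^0+I)^{-1}\|_{L_2\to L_2}\le C\eps^{\min\{\alpha,2-\alpha\}},
\end{equation}
with an extra factor $(1+|\ln\eps|)^2$ for $\alpha=1$.

We address three basic questions on the remaining spectrum. Can a band degenerate into an eigenvalue? How do the band functions behave at the edges of the gaps? What is the effective operator there? We work with the more general operator
$$
\HH=\A-\operatorname{div}g(\x)\nabla+V(\x),
$$
where $g$ and $V$ are real, bounded, measurable and periodic, and the symmetric matrix $g$ is either zero or uniformly positive. Let $M$ be the integral operator with kernel $\mu(\x,\y)$ on the cell $\Omega=[0,1)^d$.

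The \emph{main result} is Theorem \ref{AC}. \emph{The spectrum of $\HH$ is purely absolutely continuous in each of the following cases}:
\begin{itemize}
\item[(a)] $\alpha$ \emph{is irrational; $d$ and $\mu$ are arbitrary};
\item[(b)] $d\ge2$, $\alpha\ne1$, \emph{and $M$ has finitely many negative eigenvalues}.
\end{itemize}
No smoothness, smallness or genericity of the coefficients is assumed. Case (b) covers trigonometric polynomials and kernels of positive type. It also covers all media with finitely many phases, where $\mu$ is constant on the products $E_k\times E_l$ for a finite measurable partition $\{E_k\}$ of $\Omega$. The theorem cannot hold for all $d$ and $\alpha$: for $d=\alpha=1$ we exhibit a trigonometric polynomial $\mu$ for which $\A$ has an eigenvalue. For rational $\alpha$ and general $\mu$ our result is partial. We exclude degeneration of the first several bands, and their number grows linearly with the denominator of $\alpha$.

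The second result is Theorem \ref{generic}. \emph{Unless $\alpha=1$ and $d$ is odd, all spectral edges are regular for a generic $\mu$}. This means that each edge is attained by one band, at one pair of quasi-momenta $\pm\bxi_*$, in a non-degenerate way.

The third result, Theorem \ref{hom}, is \emph{an analogue of \eqref{source} at every regular edge}. If $\bxi_*=\0$, the effective operator is a multiple of $(-\Delta)^{\alpha/2}$. If $\bxi_*\ne\0$, it is a second order differential operator, even when $g=0$, and the error is $O(\eps)$. Both types of edges occur for $\A$.

\subsection{Floquet--Bloch theory of differential operators. Absolute continuity and threshold effects}
Thomas \cite{Th} proved absolute continuity for the periodic Schr\"odinger operator by letting the imaginary part of the quasi-momentum tend to infinity. His method was extended to magnetic potentials and to variable metrics in the plane; see \cite{BSu99,Mo,So} and the surveys \cite{Su,Ku}. Variable leading coefficients in dimension $d\ge3$ are the hard case. Friedlander \cite{Fr} treated them under a reflection symmetry, and generic coefficients are considered in \cite{Gen}. General smooth coefficients are the subject of \cite[Conjecture 6.13]{Ku}. For non-smooth coefficients absolute continuity fails: Filonov \cite{Fi} constructed a periodic operator $-\operatorname{div}g\nabla$ with a H\"older continuous $g$ and an eigenvalue. By case (b), all eigenvalues of such an operator disappear when an arbitrarily small positive multiple of $(-\Delta)^{\alpha/2}$, $\alpha\ne1$, is added.

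Birman and Suslina obtained operator estimates at the bottom of the spectrum in \cite{BSu03}, and at the edge of an internal gap in \cite{BSu04}. In the latter case regularity of the edge has to be assumed. Edges are generically simple \cite{KR,ST}, and in the plane they are attained at finitely many points \cite{FK}. Generic non-degeneracy for $-\Delta+V$ was proved recently by Tao and Yang \cite{TY}.

\subsection{Existing results for L\'evy-type operators}
Strong resolvent convergence of $\A_\eps$ was established in \cite{KPZ}. Correctors were added to \eqref{source} in \cite{PSSZ2}, and high-order rates were studied in \cite{CCKW2}. Bounded domains are treated in \cite{CCKW1,KNW}, and \cite{KNW} also contains uniform regularity estimates. All these works correspond to the bottom of the spectrum of $\A$. We know of no earlier results on the spectral type or on the internal edges for a variable coefficient $\mu$.

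\subsection{Methods}
The fibre operators $\HH(\bxi)$ are not analytic in $\bxi$. This was the main obstacle in \cite{PSSZ1}, and here it is the main tool. Using Ewald's splitting of lattice sums \cite{Ew}, we show that at each point $-\bb$ of the dual lattice the singular part of $\HH(\bxi)$ is exactly $c_0|\bxi+\bb|^\alpha M_\bb$, where $M_\bb$ has the kernel $\mu(\x,\y)e^{i\langle\bb,\x-\y\rangle}$. A complex loop near this point multiplies the singular part by a phase and changes nothing else. A flat band survives this operation.

An argument with neutral subspaces, which goes back to Pontryagin \cite{Po}, then shows that the flat band survives the addition of any real linear combination of the $M_\bb$. A combination built from the Fej\'er kernel moves the whole spectrum above any given level, which is a contradiction. No estimates for large complex $\bxi$ are needed, so rough leading coefficients cause no difficulty.

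To study the edges we use the same loops in the space variable. They separate the terms of the lattice sum that gives the variation of a band function. The passage from a regular edge to the resolvent estimate follows the scheme of \cite{BSu04}.

\subsection{Structure of the paper}
Section 1 recalls the direct integral decomposition. Section 2 describes the singularities of $\HH(\bxi)$ and their monodromy. Absolute continuity is proved in Section 3, generic regularity of the edges in Section 4, and the homogenization theorem in Section 5.

\subsection{Notation}
We put $\gamma=\alpha/2$, $\Lambda=(2\pi\Z)^d$, $\wt\Omega=[-\pi,\pi)^d$, $\D=-i\nabla$, and $e_\bb(\x)=e^{i\langle\bb,\x\rangle}$. The pairing $\langle\cdot,\cdot\rangle$ is extended to $\C^d$ bilinearly. The symbols $(\cdot,\cdot)$ and $\|\cdot\|$ without an index refer to $L_2(\Omega)$. By $\wt H^s(\Omega)$ we denote the periodic Sobolev space, and by $[f]$ the operator of multiplication by $f$. The Fourier transform is $\wh f(\bk)=\int f(\z)e^{-i\langle\bk,\z\rangle}d\z$. The letters $c,C$ denote positive constants that may change from line to line. For analytic perturbation theory of forms we refer to \cite[Ch.~VII]{Ka}.

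\section{L\'evy-type operators with periodic coefficients: the direct integral}

\subsection{Operator $\HH$}
The following conditions are assumed throughout:
\begin{gather}
0<\mu_-\le\mu(\x,\y)\le\mu_+<\infty,\qquad \mu(\x,\y)=\mu(\y,\x),\label{c1}\\
\mu(\x+\n,\y)=\mu(\x,\y),\qquad \n\in\Z^d.\label{c2}
\end{gather}
The coefficients $g,V$ are as in the Introduction. The operator $\HH$ is generated by the sum of \eqref{form} and $\int(|g^{1/2}\D u|^2+V|u|^2)\,d\x$. This form is closed on $H^\gamma(\R^d)$ if $g=0$, and on $H^1(\R^d)$ otherwise. Accordingly, we put $\DD=\wt H^\gamma(\Omega)$ or $\DD=\wt H^1(\Omega)$.

\subsection{Operator family $\HH(\bxi)$}
For $\bxi\in\R^d$ and $u\in\DD$ we call $\psi(\x)=e^{i\langle\bxi,\x\rangle}u(\x)$ the associated Bloch function, and set
\begin{align*}
a(\bxi;\mu)[u,u]&=\frac12\int_{\R^d}d\y\int_\Omega d\x\,\mu(\x,\y)\frac{|\psi(\x)-\psi(\y)|^2}{|\x-\y|^{d+\alpha}},\\
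h(\bxi)[u,u]&=a(\bxi;\mu)[u,u]+\int_\Omega\bigl(|g^{1/2}(\D+\bxi)u|^2+V|u|^2\bigr)d\x .
\end{align*}
By \cite[Lemma 1.2]{PSSZ1},
\begin{equation}\label{c0}
a(\bxi;1)[u,u]=c_0\sum_{\bb\in\Lambda}|\bxi+\bb|^\alpha|(u,e_\bb)|^2,\qquad
c_0=\frac{\pi^{d/2}|\Gamma(-\gamma)|}{2^\alpha\Gamma((d+\alpha)/2)}.
\end{equation}
Hence $h(\bxi)$ is bounded on $\DD$ and, locally uniformly in $\bxi$,
\begin{equation}\label{garding}
h(\bxi)[u,u]\ge c\|u\|_\DD^2-C\|u\|^2.
\end{equation}
The corresponding self-adjoint operator $\HH(\bxi)$ in $L_2(\Omega)$ has discrete spectrum $\lambda_1(\bxi)\le\lambda_2(\bxi)\le\dots$. We also view $\HH(\bxi)$ as a Fredholm operator from $\DD$ to $\DD^*$.

The Gelfand transform takes $\HH$ to $\int_{\wt\Omega}\oplus\,\HH(\bxi)\,d\bxi$. This is \cite[Lemma 1.3]{PSSZ1} for the nonlocal term and is classical for the other two. From the definition,
\begin{equation}\label{cov}
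\HH(\bxi+\bb)=[e_{-\bb}]\HH(\bxi)[e_\bb],\quad\bb\in\Lambda;\qquad \overline{\HH(\bxi)u}=\HH(-\bxi)\overline u .
\end{equation}
Thus the band functions $\lambda_j$ are even and $\Lambda$-periodic. Finally, we introduce the compact self-adjoint operators
$$
(Mu)(\x)=\int_\Omega\mu(\x,\y)u(\y)\,d\y,\qquad M_\bb=[e_\bb]M[e_{-\bb}],\quad\bb\in\Lambda .
$$

\section{Singularities of the family $\HH(\bxi)$ and their monodromy}

\subsection{Singular parts}
Let $X$ be a complex Banach space, $S\subset\R^d$ a locally finite set, and $\beta\in\R$. We say that $\Phi:\R^d\setminus S\to X$ \emph{has the singularities} $|\x-\p|^\beta\Phi_\p$, $\p\in S$, where $\Phi_\p\in X$, if two conditions hold. First, $\Phi$ is real-analytic outside $S$. Second, for each $\p\in S$ the function $\Phi(\x)-|\x-\p|^\beta\Phi_\p$ extends real-analytically to a neighbourhood of $\p$.

Let $\mathfrak K$ be the space of compact operators from $\DD$ to $\DD^*$, and let
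$$
Z_{\bxi}(\z)=\sum_{\n\in\Z^d}\frac{e^{i\langle\bxi,\n\rangle}}{|\z-\n|^{d+\alpha}} .
$$

\begin{lemma}\label{sing}
{\rm(i)} The function $\bxi\mapsto\HH(\bxi)-\HH(\0)\in\mathfrak K$ is continuous on $\R^d$ and has the singularities $c_0|\bxi+\bb|^\alpha M_\bb$, $\bb\in\Lambda$. The operator $\HH(\bxi)$ outside $\Lambda$, and its regular part near a point of $\Lambda$, are jointly analytic in $\bxi$ and $\mu\in L_\infty$.

{\rm(ii)} The function $Z_{\bxi}(\z)$ is jointly real-analytic for $\bxi\notin\Lambda$, $\z\notin\Z^d$. For every $\bxi$, the function $\z\mapsto Z_{\bxi}(\z)$ has the singularities $e^{i\langle\bxi,\n\rangle}|\z-\n|^{-d-\alpha}$, $\n\in\Z^d$. For $\bxi\notin\Lambda$, the same holds for its derivatives in $\bxi$, with $e^{i\langle\bxi,\n\rangle}$ replaced by the corresponding derivative.
\end{lemma}

\begin{proof}
Put $\varrho=(d+\alpha)/2$ and write $|\z|^{-d-\alpha}=J_1(\z)+J_2(\z)$, where
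$$
J_1(\z)=\frac1{\Gamma(\varrho)}\int_1^\infty e^{-s\langle\z,\z\rangle}s^{\varrho-1}ds,\qquad
J_2(\z)=\frac1{\Gamma(\varrho)}\int_0^1 e^{-s\langle\z,\z\rangle}s^{\varrho-1}ds .
$$
For real $\z$ we have $0<J_1(\z)\le C|\z|^{-d-\alpha}e^{-|\z|^2/2}$. The function $J_2$ is entire, and it is integrable on $\R^d$. Transforming the Gaussians and substituting $s=1/(4\tau)$, we get $\wh J_2(\bk)=\phi(\langle\bk,\bk\rangle)$, where
$$
\phi(w)=\frac{\pi^{d/2}}{2^\alpha\Gamma(\varrho)}\int_{1/4}^\infty e^{-\tau w}\tau^{-1-\gamma}d\tau .
$$
For $\operatorname{Re}w>0$ the function $\phi$ is holomorphic and $|\phi(w)|\le Ce^{-\operatorname{Re}w/4}$. The formula $\int_0^\infty(e^{-\tau w}-1)\tau^{-1-\gamma}d\tau=\Gamma(-\gamma)w^\gamma$ shows that
\begin{equation}\label{entire}
\phi(w)+c_0w^\gamma\quad\text{extends to an entire function.}
\end{equation}
By the Poisson formula,
\begin{equation}\label{poisson}
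\sum_{\n\in\Z^d}e^{i\langle\bxi,\n\rangle}J_2(\z-\n)=\sum_{\bb\in\Lambda}\wh J_2(\bxi+\bb)e^{i\langle\bxi+\bb,\z\rangle}.
\end{equation}

(i) By \eqref{poisson}, the part of $a(\bxi;\mu)$ that contains $J_2$ is the form of the bounded operator
$$
\Bigl[\int_{\R^d}\mu(\cdot,\y)J_2(\cdot-\y)\,d\y\Bigr]-\sum_{\bb\in\Lambda}\wh J_2(\bxi+\bb)M_\bb .
$$
In a small complex neighbourhood of a real point $\bxi_0$, the terms with $\bb\ne-\bxi_0$ are holomorphic and their sum converges uniformly in norm. The remaining term, if present, has the required singularity by \eqref{entire}.

The part that contains $J_1$ is the form of $\frac12G(\overline{\bxi})^*[\mu(\x,\x+\z)]G(\bxi)$, where
$$
G(\bxi):\DD\to L_2(\Omega\times\R^d;J_1(\z)d\x\,d\z),\qquad (G(\bxi)u)(\x,\z)=u(\x)-e^{i\langle\bxi,\z\rangle}u(\x+\z).
$$
The operator $G(\0)$ is bounded. Since $|e^{i\langle\bxi,\z\rangle}-1|\le|\bxi||\z|e^{|\bxi||\z|}$, the difference $G(\bxi)-G(\0)$ is an entire function of $\bxi\in\C^d$ with values in bounded operators on $L_2(\Omega)$. These operators are compact on $\DD$. The local part of $h(\bxi)$ is a polynomial in $\bxi$ whose non-constant terms belong to $\mathfrak K$. All these expressions are affine and bounded in $\mu\in L_\infty$.

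(ii) The same argument shows that the right-hand side of \eqref{poisson} is entire in $\z$, and jointly analytic for $\bxi\notin\Lambda$. In the series $\sum_\n e^{i\langle\bxi,\n\rangle}J_1(\z-\n)$, the terms with $\n\ne\z_0$ are holomorphic near a real point $\z_0$ and decay like a Gaussian, locally uniformly in $\bxi\in\C^d$. Finally, $J_1(\z)-|\z|^{-d-\alpha}=-J_2(\z)$ is entire.
\end{proof}

By Lemma \ref{sing} and \eqref{garding}, the family $\HH(\bxi)$ is continuous in the norm resolvent sense. In particular, the band functions are continuous.

\subsection{Monodromy}
A set $\mathcal Z\subset X$ is called \emph{analytic} if, near each point of $X$, it is the common zero set of a family of holomorphic functions. We use the following \emph{identity principle}. If $\Psi$ is a real-analytic map from a connected open subset of $\R^N$ to $X$, then $\Psi^{-1}(\mathcal Z)$ is either the whole domain or a null set. Indeed, this alternative holds near each point, and hence globally by connectedness. In the same way, if a holomorphic germ at a real point maps real points to $\mathcal Z$, then all its analytic continuations take values in $\mathcal Z$. Put
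$$
\omega_\beta=e^{i\pi\beta}\quad\text{if }d\ge2,\qquad\omega_\beta=e^{2i\pi\beta}\quad\text{if }d=1 .
$$

\begin{lemma}\label{mono}
Let $\Phi$ have the singularities $|\x-\p|^\beta\Phi_\p$, $\p\in S$. Let $\mathcal Z\subset X$ be analytic, and let $O$ be a connected component of $\R^d\setminus S$. If $\Phi(\x)\in\mathcal Z$ on a subset of $O$ of positive measure, then
$$
\Phi(\x)+(\omega_\beta^m-1)|\x-\p|^\beta\Phi_\p\in\mathcal Z\qquad\text{for all }\x\in O,\ \p\in S,\ m\in\Z .
$$
\end{lemma}

\begin{proof}
By the identity principle, $\Phi(O)\subset\mathcal Z$. By the same principle, it suffices to obtain the displayed function near one point of $O$ as an analytic continuation of $\Phi$.

Let $d\ge2$, so that $O=\R^d\setminus S$. For small $\delta>0$ the closed curve
$$
\x(\vartheta)=\p+\delta e^{i\vartheta}(\cos\vartheta,\sin\vartheta,0,\dots,0),\qquad0\le\vartheta\le\pi,
$$
lies in a complex ball in which $\Phi(\x)-|\x-\p|^\beta\Phi_\p$ is holomorphic. On this curve $\langle\x-\p,\x-\p\rangle=\delta^2e^{2i\vartheta}$. Hence each turn multiplies $|\x-\p|^\beta=\langle\x-\p,\x-\p\rangle^{\beta/2}$ by $e^{i\pi\beta}$.

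Let $d=1$. Take a compact interval $I$, with endpoints outside $S$, that contains $p$ and a point $x_0\in O$. The function $\Phi(x)-\sum_{p'\in S\cap I}|x-p'|^\beta\Phi_{p'}$ is holomorphic in a complex rectangle around $I$. In this rectangle take a loop based at $x_0$, with winding number one about $p$ and zero about the other points $p'$. It multiplies the germ of $|x-p|^\beta$ by $e^{2i\pi\beta}$ and preserves the other terms.

In both cases we traverse the loop $m$ times.
\end{proof}

For $\lambda\in\R$ and $r\ge1$ the set
\begin{equation}\label{Zr}
\mathcal Z_r=\{K\in\mathfrak K:\ \dim\Ker(\HH(\0)-\lambda+K)\ge r\}
\end{equation}
is analytic. Indeed, near a given $K$ the Schur complement reduces the Fredholm operator $\HH(\0)-\lambda+K$ to a finite matrix that depends holomorphically on $K$. The condition then says that certain minors of this matrix vanish.

\section{Absolute continuity of the spectrum}

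\subsection{Auxiliary statements}
We call the band $\lambda_j$ \emph{flat} if it is constant on a set of positive measure. The first lemma is of a standard type; cf.\ \cite{FS}.

\begin{lemma}\label{nosc}
If no band is flat, then the spectrum of $\HH$ is purely absolutely continuous.
\end{lemma}

\begin{proof}
Near a point $\bxi_0\notin\Lambda$, consider the group of eigenvalues that split from $\lambda_j(\bxi_0)$. By Lemma \ref{sing}, they are the roots of a monic polynomial with real-analytic coefficients. The number of distinct roots is the rank of the Hankel matrix of their power sums, so it is constant outside a closed null set. There the multiplicities are locally constant. Hence $\lambda_j$ is locally a simple root of a derivative of the polynomial, and is analytic.

Thus almost all of $\wt\Omega$ is covered by countably many balls on which $\lambda_j$ is analytic and non-constant. On these balls $\nabla\lambda_j\ne0$ almost everywhere. So the preimage under $\lambda_j$ of a Borel null set is null, and the spectral projection of $\HH$ for such a set vanishes.
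\end{proof}

\begin{lemma}\label{pencil}
Let $T$ be a self-adjoint operator whose negative spectral subspace has dimension $\kappa<\infty$, and let $B$ be bounded and self-adjoint. If $\dim\Ker(T+sB)\ge r$ at $\kappa+1$ distinct points $s_0,\dots,s_\kappa$ of the open upper half-plane, then this inequality holds for all $s\in\C$.
\end{lemma}

\begin{proof}
Choose $r$-dimensional subspaces $E_k\subset\Ker(T+s_kB)$, and let $E$ be their sum. For $u\in E_k$ and $v\in E_l$ we have
$$
-s_k(Bu,v)=(Tu,v)=(u,Tv)=-\overline{s_l}\,(Bu,v).
$$
Since $s_k\ne\overline{s_l}$, the form of $T$ vanishes on $E$. Therefore $Tu=0$ for every $u\in E$ orthogonal to the negative subspace, and so $\dim TE\le\kappa$. Also $BE=TE$. Thus $T+sB$ maps $E$ into a fixed space of dimension at most $\kappa$. All minors of this map are polynomials in $s$ of degree at most $\kappa$. Its rank is at most $\dim E-r$ at $\kappa+1$ points, and hence at all points.
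\end{proof}

Let $\mathcal F_N=\sum_{\bb\in\Lambda}f_N(\bb)e_\bb$, where $f_N(\bb)=\prod_{k=1}^d\bigl(1-\frac{|b_k|}{2\pi N}\bigr)_+$, be the Fej\'er kernel. It is even and non-negative, and its mean value is one. The next lemma converts the pointwise positivity of $\mu$ into positivity of an operator.

\begin{lemma}\label{fejer}
For any $\bxi\in\R^d$ and $\lambda\in\R$ there are a finite set $\Sigma\subset\Lambda$ and real numbers $t_\bb$ such that $\HH(\bxi)-\lambda+\sum_{\bb\in\Sigma}t_\bb M_\bb\ge I$.
\end{lemma}

\begin{proof}
The operator $B_N=\sum_\bb f_N(\bb)M_\bb$ has the kernel $\mu(\x,\y)\mathcal F_N(\x-\y)$. By symmetry,
\begin{align*}
(B_Nu,u)&=\int_\Omega\int_\Omega\mu(\x,\y)\mathcal F_N(\x-\y)\Bigl(|u(\x)|^2-\frac12|u(\x)-u(\y)|^2\Bigr)d\x\,d\y\\
&\ge\mu_-\|u\|^2-\mu_+\sum_{\bb}(1-f_N(\bb))|(u,e_\bb)|^2\ \ge\ \mu_-\|u\|^2-CN^{-\gamma}\|u\|_\DD^2 .
\end{align*}
In the last step we used $1-f_N(\bb)\le\min\{1,\sqrt d\,|\bb|/N\}\le(\sqrt d\,|\bb|/N)^\gamma$. By \eqref{garding}, we get $\HH(\bxi)-\lambda+\tau B_N\ge I$ if first $\tau$ and then $N$ are chosen large enough.
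\end{proof}

The last lemma is needed only for case (b). For a self-adjoint operator $T$ with discrete spectrum, let $T^\dagger$ be equal to $T^{-1}$ on $(\Ker T)^\perp$ and to zero on $\Ker T$. Put
$$
\mathcal K=\{Mu:\ u\in L_2(\Omega),\ (Mu,u)=0,\ (|M|u,u)=1\}.
$$

\begin{lemma}\label{far}
Suppose that $d\ge2$ and that $M$ has finitely many negative eigenvalues. Fix $\bxi$ and $\lambda$, and let $T=\HH(\bxi)-\lambda$. Then there are $\bb\in\Lambda$ and $\delta>0$ such that $(T^\dagger e_\bb f,e_\bb f)\ge\delta$ for all $f\in\mathcal K$.
\end{lemma}

\begin{proof}
Write $M=M_+-M_-$. If $M_-=0$, then $\mathcal K$ is empty. Otherwise let $m_0$ be the least positive eigenvalue of $M_-$. For $f=Mu\in\mathcal K$ we have $(M_-u,u)=1/2$, so $\|f\|^2\ge m_0/2$. The set $\mathcal K$ is precompact in $L_2(\Omega)$, because $|M|^{1/2}$ is compact. Hence $\|f\|_{\wt H^{-1}}\ge c$ on $\mathcal K$, and Peetre's inequality gives
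$$
\|e_\bb f\|^2_{\wt H^{-1}}\ge c\,(1+|\bb|^2)^{-1},\qquad f\in\mathcal K,\ \bb\in\Lambda .
$$

Let $\varphi_1,\dots,\varphi_L$ be an orthonormal basis of the spectral subspace of $T$ for $(-\infty,0]$, and choose $C_0>0$ with $T+C_0\ge I$. The form of $T$ is bounded on $\wt H^1(\Omega)$. Therefore
$$
(T^\dagger v,v)\ge((T+C_0)^{-1}v,v)-C\sum_k|(v,\varphi_k)|^2\ge c\|v\|^2_{\wt H^{-1}}-C\sum_k|(v,\varphi_k)|^2 .
$$
For $f\in\mathcal K$ we have $|(e_\bb f,\varphi_k)|\le\||M|^{1/2}e_{-\bb}\varphi_k\|$. It follows that
\begin{equation}\label{compare}
(T^\dagger e_\bb f,e_\bb f)\ge\frac c{1+|\bb|^2}-C\sum_k\||M|^{1/2}e_{-\bb}\varphi_k\|^2,\qquad f\in\mathcal K .
\end{equation}

The eigenfunctions of $M$ with non-zero eigenvalues are bounded. So $|M|=M+2M_-$ has a bounded kernel $\wt\mu$, and
$$
\sum_\bb f_N(\bb)\||M|^{1/2}e_{-\bb}\varphi_k\|^2=\int_\Omega\int_\Omega\wt\mu(\x,\y)\mathcal F_N(\x-\y)\varphi_k(\y)\overline{\varphi_k(\x)}\,d\x\,d\y\le\|\wt\mu\|_{L_\infty}.
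$$
Letting $N\to\infty$, we see that the subtracted term in \eqref{compare} is summable over $\bb$. The first term is not summable, since $d\ge2$. Hence the right-hand side of \eqref{compare} is positive for some $\bb$.
\end{proof}

\subsection{Main result}

\begin{theorem}\label{AC}
Under conditions \eqref{c1} and \eqref{c2}, the spectrum of $\HH$ is purely absolutely continuous in each of the following cases:
\begin{itemize}
\item[(a)] $\alpha$ is irrational;
\item[(b)] $d\ge2$, $\alpha\ne1$, and $M$ has finitely many negative eigenvalues.
\end{itemize}
If $\alpha$ is rational and $q$ is the order of the root of unity $\omega_\alpha$, then for every $\mu$ the bands $\lambda_j$ with $j<q/2$ are not flat.
\end{theorem}

\begin{proof}
Suppose that $\lambda_j=\lambda$ on a set of positive measure. By Lemma \ref{nosc}, all the assertions follow if we reach a contradiction in two situations:
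\begin{itemize}
\item[(I)] at least $j$ distinct powers of $\omega_\alpha$ lie in the open upper half-plane;
\item[(II)] the assumptions of (b) hold.
\end{itemize}
There are integers $r\ge1$ and $0\le\kappa<j$, and a component $O$ of $\R^d\setminus\Lambda$, with the following property. On a subset of $O$ of positive measure, $\HH(\bxi)-\lambda$ has an $r$-dimensional kernel and exactly $\kappa$ negative eigenvalues. Fix a point $\bxi^\circ$ of this subset.

For a finite set $\Sigma\subset\Lambda$ and $t\in\R^\Sigma$ put
$$
T(\bxi,t)=\HH(\bxi)-\lambda+\sum_{\bb\in\Sigma}t_\bb M_\bb .
$$
We call $\Sigma$ \emph{free} if $\dim\Ker T(\bxi,t)\ge r$ for all $\bxi\in O$ and all $t\in\R^\Sigma$. We shall prove by induction that every finite set is free. This contradicts Lemma \ref{fejer}.

The empty set is free by the identity principle, applied to the set \eqref{Zr}. Let $\Sigma$ be free and let $\bl\in\Lambda\setminus\Sigma$. For fixed $t$, Lemmas \ref{sing} and \ref{mono} give
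\begin{equation}\label{flip}
\dim\Ker\bigl(T(\bxi,t)+s_m(\bxi)M_\bl\bigr)\ge r,\qquad s_m(\bxi)=c_0(\omega_\alpha^m-1)|\bxi+\bl|^\alpha,
\end{equation}
for all $\bxi\in O$ and $m\in\Z$. By the identity principle on $O\times\R^\Sigma\times\R$, the set $\Sigma\cup\{\bl\}$ is free as soon as
\begin{equation}\label{goal}
\dim\Ker\bigl(T(\bxi,t)+sM_\bl\bigr)\ge r\quad\text{for all }s\in\R
\end{equation}
holds on a non-empty open set of real pairs $(\bxi,t)$ with $\bxi\in O$.

For $(\bxi,t)$ close to $(\bxi^\circ,0)$, exactly $r$ eigenvalues of the self-adjoint operator $T(\bxi,t)$ are close to zero. They all vanish, since $\Sigma$ is free. Hence $T(\bxi,t)$ has an $r$-dimensional kernel and exactly $\kappa$ negative eigenvalues, and $T(\bxi,t)^\dagger$ is norm continuous near $(\bxi^\circ,0)$.

In situation (I), at least $\kappa+1$ distinct numbers $s_m(\bxi)$ lie in the upper half-plane. So \eqref{goal} follows from \eqref{flip} and Lemma \ref{pencil}.

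In situation (II), we have $O=\R^d\setminus\Lambda$. By \eqref{cov}, the properties of $\bxi^\circ$ are shared by all points of $\bxi^\circ+\Lambda$. Take $\bb$ and $\delta$ from Lemma \ref{far} for $\HH(\bxi^\circ)-\lambda$, and replace $\bxi^\circ$ by $\bxi^\circ+\bb-\bl$. By \eqref{cov}, we now have $(T(\bxi^\circ,0)^\dagger e_\bl f,e_\bl f)\ge\delta$ on $\mathcal K$. Since $\mathcal K$ is bounded, for $(\bxi,t)$ near $(\bxi^\circ,0)$ the operator $T=T(\bxi,t)$ satisfies
\begin{equation}\label{positive}
(T^\dagger e_\bl f,e_\bl f)>0,\qquad f\in\mathcal K .
\end{equation}
The number $s_1=s_1(\bxi)$ is not real, because $\alpha\ne1$. If $(T+s_1M_\bl)u=0$, it follows that $(M_\bl u,u)=(Tu,u)=0$. Suppose that $M_\bl u\ne0$. After normalizing $u$, we have $M_\bl u=e_\bl f$ with $f\in\mathcal K$, and
$$
|s_1|^2(T^\dagger e_\bl f,e_\bl f)=(T^\dagger Tu,Tu)=(u,Tu)=0,
$$
contrary to \eqref{positive}. So both $T$ and $M_\bl$ vanish on $\Ker(T+s_1M_\bl)$, and \eqref{goal} again follows from \eqref{flip}.
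\end{proof}

\subsection{Examples with eigenvalues}
Neither the restriction on $\alpha$ nor the periodicity in each variable separately can be removed from Theorem \ref{AC}.

\begin{proposition}\label{examples}
{\rm(i)} Let $d=\alpha=1$ and $\mu(x,y)=2-2\cos2\pi(x-y)+\cos4\pi(x-y)$. Then \eqref{c1} and \eqref{c2} hold, and $4\pi^2$ is an eigenvalue of $\A$.

{\rm(ii)} For any $d$ and $\alpha$ there is a coefficient $\mu$ that satisfies \eqref{c1} and depends only on $\x-\y$, such that $\A$ has an eigenvalue.
\end{proposition}

\begin{proof}
In both cases $\A$ is a Fourier multiplier. We check that its symbol is constant on an open set.

(i) With $v=\cos2\pi(x-y)$ we have $\mu=v^2+(1-v)^2\ge1/2$. For $b\ge0$,
$$
\int_\R\frac{(1-\cos kz)\cos bz}{z^2}\,dz=\frac\pi2\bigl(|k+b|+|k-b|-2b\bigr)=\pi(|k|-b)_+ .
$$
So the symbol is $\pi\bigl(2|k|-2(|k|-2\pi)_++(|k|-4\pi)_+\bigr)$. It equals $4\pi^2$ for $2\pi\le|k|\le4\pi$.

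(ii) Take a real even Schwartz function $j_1$ with $\wh{j_1}(\bk)=c_0|\bk|^\alpha$ for $2\le|\bk|\le3$. Take a real even Schwartz function $\chi\ne0$ with $\wh\chi$ supported in $\{|\bk|\le1/2\}$, and put $j_2=\chi^2*(1+|\cdot|)^{-d-\alpha}$. Then $j_2$ is comparable with $(1+|\z|)^{-d-\alpha}$, and $\wh{j_2}(\bk)=0$ for $|\bk|>1$. For large $C$ the function $J=j_1+Cj_2$ is non-negative, so $\mu=1+|\x-\y|^{d+\alpha}J(\x-\y)$ satisfies \eqref{c1}. The symbol $c_0|\bk|^\alpha+\wh J(\0)-\wh J(\bk)$ is constant for $2\le|\bk|\le3$.
\end{proof}

\section{Threshold characteristics near the edges of the spectrum}

\subsection{Regular edges}
For $j\ge0$, the $j$-th \emph{gap} is the possibly empty interval $(\max\lambda_j,\min\lambda_{j+1})$, where $\lambda_0=-\infty$. A finite endpoint $\lambda_*$ of a non-empty gap is called an \emph{edge}. We write $\lambda(\bxi)$ for the adjacent band function. We put $\varsigma=1$ for a right endpoint and $\varsigma=-1$ for a left endpoint, so that $\varsigma(\lambda(\bxi)-\lambda_*)\ge0$.

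\begin{lemma}\label{local}
Let $\lambda(\bxi_*)$ be a simple eigenvalue of $\HH(\bxi_*)$ with Bloch eigenfunction $\psi$, $\|\psi\|=1$. For $\bxi$ near $\bxi_*$, let $F(\bxi)$ be the eigenprojection for $\lambda(\bxi)$. If $\bxi_*\notin\Lambda$, then $\lambda$ and $F$ are locally real-analytic in $(\bxi,\mu)$. If $\bxi_*=\0$, then
\begin{equation}\label{cone}
\lambda(\bxi)=\lambda(\0)+c_0(M\psi,\psi)|\bxi|^\alpha+O(|\bxi|^2+|\bxi|^{2\alpha}),\qquad
\|F(\bxi)-F(\0)\|=O(|\bxi|+|\bxi|^\alpha).
\end{equation}
The first remainder estimate is locally uniform in $\mu$, and it also holds for the derivative of the remainder in $\mu$.
\end{lemma}

\begin{proof}
The case $\bxi_*\notin\Lambda$ follows from Lemma \ref{sing}(i). By the same lemma, the family $\HH(\bxi)-c_0|\bxi|^\alpha M+c_0tM$ is analytic in $(\bxi,t,\mu)$ near $\bxi=\0$, $t=0$. So are its simple eigenvalue and the corresponding projection. By \eqref{cov}, this eigenvalue is even in $\bxi$. Its derivative in $t$ at $(\0,0)$ is $c_0(M\psi,\psi)$. Apply Taylor's formula and put $t=|\bxi|^\alpha$.
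\end{proof}

An edge $\lambda_*$ is called \emph{simple} if there is $\bxi_*$ such that $\{\bxi:\lambda(\bxi)=\lambda_*\}=\{\pm\bxi_*\}+\Lambda$ and $\lambda_*$ is a simple eigenvalue of $\HH(\bxi_*)$. A simple edge is called \emph{regular} if it is of one of two types:
\begin{itemize}
\item[(D)] (\emph{diffusive type}) $\bxi_*\notin\Lambda$, and the Hessian $\nabla^2\lambda(\bxi_*)$ is non-degenerate;
\item[(S)] (\emph{stable type}) $\bxi_*=\0$, and $(M\psi,\psi)\ne0$.
\end{itemize}
We put $p=2$ if $\bxi_*\notin\Lambda$, and $p=\alpha$ if $\bxi_*=\0$. By Lemma \ref{local}, a simple edge is regular if and only if $\varsigma(\lambda(\bxi_*+\bet)-\lambda_*)\ge c|\bet|^p$ for small $\bet$.

\subsection{Separation of the terms in lattice sums}
In the rest of this section we assume that
\begin{equation}\label{parity}
\alpha\ne1\quad\text{or}\quad d\text{ is even}.
\end{equation}
This is equivalent to $\omega_{-d-\alpha}\ne1$.

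\begin{lemma}\label{separ}
For $k=1,\dots,N$, let a scalar function $Z^{(k)}$ have the singularities $c_k(\n)|\z-\n|^{-d-\alpha}$, $\n\in\Z^d$, and let $u_k,v_k$ be measurable functions on $\Omega$. If
\begin{equation}\label{trilinear}
\sum_kZ^{(k)}(\x-\y)u_k(\x)v_k(\y)=0\quad\text{a.e. in }\Omega\times\Omega,
\end{equation}
then $\sum_kc_k(\n)u_k(\x)v_k(\y)=0$ a.e. in $\Omega\times\Omega$ for every $\n\in\Z^d$.
\end{lemma}

\begin{proof}
It suffices to argue on $Q\times Q'$, where $Q,Q'\subset\Omega$ are disjoint open cubes. Let $Y$ be the set of $\y\in Q'$ for which \eqref{trilinear} holds for a.e.\ $\x\in Q$. It has full measure in $Q'$. For $\y\in Y$ the row
$$
R_\y(\x)=\bigl(Z^{(k)}(\x-\y)v_k(\y)\bigr)_{k=1}^N
$$
is analytic in $Q$ and annihilates the column $(u_k(\x))_k$ for a.e.\ $\x\in Q$.

Choose $\y_1,\dots,\y_m\in Y$, with $m\ge0$ as large as possible, such that the rows $R_{\y_l}(\x)$ are linearly independent at some point of $Q$. By analyticity they are independent a.e.\ in $Q$. Let $\y\in Y$ be different from these points. The matrix with rows $R_{\y_1},\dots,R_{\y_m},R_\y$ has rank at most $m$ throughout $Q$. At the point $\x=\y+\n$ only its last row can be singular. By Lemma \ref{mono}, the rank remains at most $m$ when the row
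$$
(\omega_{-d-\alpha}-1)|\x-\y-\n|^{-d-\alpha}\bigl(c_k(\n)v_k(\y)\bigr)_{k=1}^N
$$
is added to $R_\y$. Hence, for a.e.\ $\x\in Q$, the row $(c_k(\n)v_k(\y))_k$ is a linear combination of the rows $R_{\y_l}(\x)$. So it annihilates $(u_k(\x))_k$. Fubini's theorem completes the proof.
\end{proof}

\subsection{Variation of the coefficient}
Fix $g$ and $V$. Let $\mathfrak X$ be the space of real symmetric functions satisfying \eqref{c2}, either of class $L_\infty$ or of class $C^m$ with a fixed $m<\infty$. Let $\mathfrak M\subset\mathfrak X$ be the open set of functions with positive essential infimum. Let $\mathfrak N\subset\mathfrak X$ consist of the smooth functions that vanish near the set $\{\x-\y\in\Z^d\}$. By the minimax principle, for small $\nu\in\mathfrak X$,
\begin{equation}\label{lip}
|\lambda_j(\bxi;\mu+\nu)-\lambda_j(\bxi;\mu)|\le\mu_-^{-1}\|\nu\|_{L_\infty}\bigl(\lambda_j(\bxi;\mu)+\|V\|_{L_\infty}\bigr).
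\end{equation}
So the set $\mathfrak M_j\subset\mathfrak M$ of coefficients with a non-empty $j$-th gap is open.

For a Bloch function $\psi=e^{i\langle\bxi,\cdot\rangle}u$ and $\nu\in\mathfrak N$ we have
\begin{gather}
a(\bxi;\nu)[u,u]=\frac12\int_\Omega\int_\Omega\nu\,W_\psi\,d\x\,d\y,\label{FH}\\
W_\psi(\x,\y)=Z_\0(\x-\y)\bigl(|\psi(\x)|^2+|\psi(\y)|^2\bigr)-2\operatorname{Re}\bigl(Z_{\bxi}(\x-\y)\overline{\psi(\x)}\psi(\y)\bigr).\notag
\end{gather}
The function $W_\psi$ is real and symmetric, so the integrals \eqref{FH} with $\nu\in\mathfrak N$ determine it almost everywhere. Since $\overline{Z_{\bxi}}=Z_{-\bxi}$, it has the form of the sum in \eqref{trilinear}. The expression that Lemma \ref{separ} attaches to it is
\begin{equation}\label{wn}
w_{\psi,\n}(\x,\y)=|\psi(\x)|^2+|\psi(\y)|^2-2\operatorname{Re}\bigl(e^{i\langle\bxi,\n\rangle}\overline{\psi(\x)}\psi(\y)\bigr).
\end{equation}
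We use two elementary facts. Distinct characters of $\Z^d$ are linearly independent over the polynomials. If $\|\psi\|=1$, then $\operatorname{Re}\overline{\psi(\x)}\psi(\y)$ is not zero a.e., since it is the kernel of a non-negative operator with trace one.

\begin{lemma}\label{simple}
The coefficients for which a given endpoint of the $j$-th gap is a simple edge are dense in $\mathfrak M_j$.
\end{lemma}

\begin{proof}
We treat the right endpoint $E(\mu)=\min\lambda_{j+1}(\cdot;\mu)$; for the left one the inequalities are reversed. By \eqref{lip}, the function $\nu\mapsto E(\mu+\nu)$ is Lipschitz near zero in the closure of $\mathfrak N$, which is a separable Banach space. A real Lipschitz function on an open subset of such a space is G\^ateaux differentiable on a dense set \cite[Theorem 6.42]{BL}. So, after an arbitrarily small change of $\mu$, the derivative $E'(\nu)=\frac d{ds}E(\mu+s\nu)|_{s=0}$ exists for all $\nu\in\mathfrak N$.

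Let $\HH(\bxi)u=E(\mu)u$ and $\|u\|=1$. Since $\lambda_j(\bxi)<E(\mu)$, the eigenvalue $\lambda_{j+1}(\bxi;\mu+s\nu)$ is the lowest of those that split from $E(\mu)$. First order perturbation theory gives, for both signs of $s$,
$$
E(\mu+s\nu)\le\lambda_{j+1}(\bxi;\mu+s\nu)\le E(\mu)+s\,a(\bxi;\nu)[u,u]+O(s^2).
$$
Hence $a(\bxi;\nu)[u,u]=E'(\nu)$. Thus $W_\psi$ is the same for all normalized Bloch eigenfunctions at the level $E(\mu)$, whatever their quasi-momenta. By Lemma \ref{separ}, the same is true of $w_{\psi,\n}$.

Regard \eqref{wn} as a function of $\n$. By the two facts above, the non-trivial characters that occur in it are exactly $e^{\pm i\langle\bxi,\n\rangle}$ if $\bxi\notin\Lambda$, and there are none if $\bxi\in\Lambda$. So $\bxi$ is unique up to sign and modulo $\Lambda$.

Suppose that $\psi_1,\psi_2$ are orthonormal Bloch eigenfunctions with the same $\bxi$. Put $\delta_k=\psi_k(\x)-\psi_k(\y)$. The function $w_{\psi,\0}=|\psi(\x)-\psi(\y)|^2$ is the same for $\psi=\psi_1$, $\psi_2$, $(\psi_1+\psi_2)/\sqrt2$ and $(\psi_1+i\psi_2)/\sqrt2$. This gives $|\delta_1|=|\delta_2|$ and $\delta_1\overline{\delta_2}=0$ a.e. So $\psi_1$ and $\psi_2$ are both constant on $\Omega$, which is impossible.
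\end{proof}

\begin{lemma}\label{jets}
Let $\lambda(\bxi_*)$ be a simple eigenvalue of $\HH(\bxi_*)$. For nearby coefficients put
$$
\mathcal J(\mu)=\begin{cases}
\bigl(\nabla\lambda(\bxi_*),\nabla^2\lambda(\bxi_*)\bigr),&\text{if }2\bxi_*\notin\Lambda,\\
\nabla^2\lambda(\bxi_*),&\text{if }2\bxi_*\in\Lambda,\ \bxi_*\notin\Lambda,\\
c_0(M\psi,\psi),&\text{if }\bxi_*=\0 ,
\end{cases}
$$
where Hessians are regarded as elements of the space of real symmetric matrices. Then the derivative of $\mathcal J$, restricted to $\mathfrak N$, is surjective.
\end{lemma}

\begin{proof}
Let $\bxi_*\notin\Lambda$. Choose normalized Bloch eigenfunctions $\psi_{\bxi}\in L_2(\Omega)$ that depend smoothly on $\bxi$ near $\bxi_*$, and put $\psi=\psi_{\bxi_*}$. The derivative of $\lambda(\bxi)$ in the direction $\nu$ is given by \eqref{FH}. If surjectivity fails, there is a real polynomial $\mathcal P\ne0$ of degree at most two, without a constant term, such that
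$$
\mathcal P(\partial_{\bxi})W_{\psi_{\bxi}}\big|_{\bxi=\bxi_*}=0\quad\text{a.e.}
$$
In the case $2\bxi_*\in\Lambda$ it is homogeneous of degree two. By the Leibniz rule and Lemmas \ref{sing}(ii) and \ref{separ}, for all $\n$ and a.e.\ $(\x,\y)$,
$$
0=\mathcal P(\partial_{\bxi})w_{\psi_{\bxi},\n}\big|_{\bxi=\bxi_*}=\rho(\x,\y)-2\operatorname{Re}\bigl(e^{i\langle\bxi_*,\n\rangle}\mathcal Q(\n;\x,\y)\bigr).
$$
Here $\rho$ does not depend on $\n$, and $\mathcal Q$ is a polynomial in $\n$. Its part of degree $\deg\mathcal P$ is $\mathcal P_{\rm top}(i\n)\overline{\psi(\x)}\psi(\y)$, where $\mathcal P_{\rm top}$ is the leading part of $\mathcal P$. If $2\bxi_*\notin\Lambda$, independence of characters gives $\mathcal Q=0$. If $2\bxi_*\in\Lambda$, it gives $\operatorname{Re}\mathcal Q=0$, and in this case $\mathcal P_{\rm top}(i\n)$ is real. Either way $\operatorname{Re}\overline{\psi(\x)}\psi(\y)=0$ a.e., a contradiction.

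Let $\bxi_*=\0$. We may take $\psi$ real. Then $\chi=(\HH(\0)-\lambda(\0))^\dagger M\psi$ is real too. By the first order formula for the eigenfunction, the derivative of $(M\psi,\psi)$ in the direction $\nu$ is
$$
\int_\Omega\int_\Omega\nu(\x,\y)\psi(\x)\psi(\y)\,d\x\,d\y-2a(\0;\nu)[\psi,\chi].
$$
If it vanishes for all $\nu\in\mathfrak N$, then
$$
\psi(\x)\psi(\y)=Z_\0(\x-\y)\bigl(\psi(\x)-\psi(\y)\bigr)\bigl(\chi(\x)-\chi(\y)\bigr)\quad\text{a.e.}
$$
Apply Lemma \ref{separ} with the functions $Z_\0$ and $1$; for the latter all coefficients $c_k(\n)$ vanish. We find that the right-hand side is zero. Hence $\psi=0$, a contradiction.
\end{proof}

\subsection{Generic regularity}

\begin{theorem}\label{generic}
Assume \eqref{parity} and fix $g,V$. For each $j$, the coefficients for which all finite endpoints of the $j$-th gap are regular form an open dense subset of $\mathfrak M_j$. Consequently, all edges of the spectrum of $\HH$ are regular for $\mu$ in a dense $G_\delta$ subset of $\mathfrak M$.
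\end{theorem}

\begin{proof}
It suffices to treat the right endpoint; the left one is handled in the same way.

\emph{Openness.} Let the edge be regular for $\mu$. By \eqref{lip}, for nearby coefficients the minimum of $\lambda$ is attained only near $\pm\bxi_*+\Lambda$, where the eigenvalue remains simple. In case (D) the Hessian remains positive definite in a fixed ball around $\bxi_*$, so the minimum point in this ball is unique and non-degenerate. As $\lambda$ is even, the edge remains regular. In case (S) the number $(M\psi,\psi)$ remains positive, and \eqref{cone} gives the claim.

\emph{Density.} By Lemma \ref{simple}, we may assume that the edge is simple. Lemma \ref{jets} and the inverse function theorem, applied on a finite-dimensional subspace of $\mathfrak N$, give an analytic curve $\mu_s$ with $\mu_0=\mu$ and the following property.
\begin{itemize}
\item If $\bxi_*\notin\Lambda$, then $\nabla\lambda(\bxi_*;\mu_s)=0$ and $\nabla^2\lambda(\bxi_*;\mu_s)=\nabla^2\lambda(\bxi_*;\mu)+4sI$. When $2\bxi_*\in\Lambda$, the first equality is automatic by \eqref{cov}.
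\item If $\bxi_*=\0$, then $\mathcal J(\mu_s)=\mathcal J(\mu)+2s$.
\end{itemize}
Put $e(\bet,s)=\lambda(\bxi_*+\bet;\mu_s)-\lambda(\bxi_*;\mu_s)$. By Lemma \ref{local}, $\partial_se(\bet,s)=2|\bet|^p+o(|\bet|^p)$ as $\bet\to0$, uniformly for small $s$. Since $e(\bet,0)\ge0$, there is $\delta>0$ such that
$$
e(\bet,s)\ge s|\bet|^p,\qquad|\bet|\le\delta,\quad0\le s\le\delta .
$$
Outside the $\delta$-neighbourhood of $\pm\bxi_*+\Lambda$ we have $\lambda(\bxi;\mu)\ge\lambda(\bxi_*;\mu)+c$. By \eqref{lip}, such a bound persists for small $s$. So the edge is regular for $\mu_s$ with small $s>0$.

Finally, the union of the set just obtained with $\mathfrak M\setminus\overline{\mathfrak M_j}$ is open and dense in $\mathfrak M$. We intersect these unions over $j$ and apply Baire's theorem.
\end{proof}

\section{Homogenization near an edge of the spectrum}

\subsection{Approximation of the resolvent}
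Let $\lambda_*$ be a regular edge; condition \eqref{parity} is not needed here. The \emph{effective operator} $\HH^0$ and the exponent $\theta$ are defined by
\begin{align*}
\text{(D)}\quad&\HH^0=-\operatorname{div}g^0\nabla,&&g^0=\tfrac\varsigma2\nabla^2\lambda(\bxi_*)>0,&&\theta=1;\\
\text{(S)}\quad&\HH^0=\mu^*c_0(-\Delta)^{\alpha/2},&&\mu^*=\varsigma(M\psi,\psi)>0,&&\theta=\min\{\alpha,2-\alpha\}.
\end{align*}
Let $\Xi=\{\bxi_*\}$ if $2\bxi_*\in\Lambda$, and $\Xi=\{\pm\bxi_*\}$ otherwise. For $\bze\in\Xi$, let $\psi_{\bze}$ be the normalized Bloch eigenfunction at the level $\lambda_*$. Put
$$
S_{\bze,\eps}=[\psi_{\bze}(\cdot/\eps)]\,\mathbf 1_{\wt\Omega}(\eps\D).
$$
The proof below shows that $S_{\bze,\eps}$ is a partial isometry. With the unitary scaling $U_\eps u(\x)=\eps^{d/2}u(\eps\x)$, put
$$
\HH_\eps=\eps^{-\alpha}U_\eps^*\HH U_\eps=\A_\eps-\eps^{2-\alpha}\operatorname{div}g(\x/\eps)\nabla+\eps^{-\alpha}V(\x/\eps).
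$$

\begin{theorem}\label{hom}
Let $\lambda_*$ be a regular edge. Then for all sufficiently small $\eps>0$,
$$
\Bigl\|\bigl(\varsigma\eps^{\alpha-p}(\HH_\eps-\eps^{-\alpha}\lambda_*)+I\bigr)^{-1}-\sum_{\bze\in\Xi}S_{\bze,\eps}(\HH^0+I)^{-1}S_{\bze,\eps}^*\Bigr\|_{L_2(\R^d)\to L_2(\R^d)}\le C\eps^\theta,
$$
where $C$ depends on $\HH$ and $\lambda_*$. In particular, under \eqref{parity} and for a generic $\mu$, this holds at every edge of the spectrum.
\end{theorem}

\begin{proof}
The symbol $\mathcal E(\bet)$ of $\HH^0$ is even and homogeneous of degree $p$. After conjugation by $U_\eps$, the claim becomes
\begin{equation}\label{unscaled}
\Bigl\|\bigl(\varsigma(\HH-\lambda_*)+\eps^p\bigr)^{-1}-\sum_{\bze\in\Xi}S_{\bze,1}(\HH^0+\eps^p)^{-1}S_{\bze,1}^*\Bigr\|_{L_2(\R^d)\to L_2(\R^d)}\le C\eps^{\theta-p}.
\end{equation}
We assume that $\eps\le1$ and that $\eps^p$ is at most half the length of the gap.

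Write $\psi_{\bze}=e^{i\langle\bze,\cdot\rangle}u_{\bze}$. At the quasi-momentum $\bze+\bet$, $\bet\in\wt\Omega$, the Gelfand transform of $S_{\bze,1}v$ equals $(2\pi)^{-d/2}\wh v(\bet)u_{\bze}$. So $S_{\bze,1}$ is a partial isometry, and at this quasi-momentum the term with index $\bze$ in \eqref{unscaled} has the fibre $(\mathcal E(\bet)+\eps^p)^{-1}F(\bze)$.

Fix a small $\delta>0$. Outside the $\delta$-neighbourhood of $\Xi+\Lambda$, the fibres of all terms in \eqref{unscaled} are bounded uniformly in $\eps$. At $\bxi=\bze+\bet$ with $|\bet|\le\delta$, the fibre of the difference equals
\begin{equation}\label{fibre}
\frac{F(\bxi)}{\varsigma(\lambda(\bxi)-\lambda_*)+\eps^p}-\frac{F(\bze)}{\mathcal E(\bet)+\eps^p}
\end{equation}
up to a uniformly bounded operator. Both denominators are at least $c(|\bet|+\eps)^p$. By Lemma \ref{local}, they differ by $O(|\bet|^{p+\theta})$, and $\|F(\bxi)-F(\bze)\|\le C|\bet|^\theta$. So the norm of \eqref{fibre} is at most $C(|\bet|+\eps)^{\theta-p}$. Since $\theta\le p$, this proves \eqref{unscaled}. The last assertion follows from Theorem \ref{generic}.
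\end{proof}

\subsection{Concluding remarks}

1. For $\HH=\A$, the bottom of the spectrum is an edge of type (S) with $\psi=1$, by \eqref{c0}. Here $\mu^*$ is the mean value of $\mu$, and the cut-off $\mathbf 1_{\wt\Omega}(\eps\D)$ can be dropped at the cost of $O(\eps^\alpha)$. Thus Theorem \ref{hom} agrees with \eqref{source}.

2. The operator $\A$ can have internal gaps for all $d$ and $\alpha$. Let $B$ be the ball of small radius $\rho$ at the centre of $\Omega$. Let $\chi$ be the indicator of the complement of $B+\Z^d$, and put $\mu=1+K\chi(\x)\chi(\y)$. We claim that the gap between $\lambda_1$ and $\lambda_2$ is non-empty for large $K$.

Let $\tau_1\rho^{-\alpha}<\tau_2\rho^{-\alpha}$ be the first two Dirichlet eigenvalues of $c_0(-\Delta)^\gamma$ in $B$, and let $\phi_1>0$ be the first normalized eigenfunction. Suppose that the restriction $w$ of a Bloch function to $\Omega$ is supported in $\overline B$. Then its energy differs from the Dirichlet form of $w$ by at most $C\|w\|_{L_1}^2\le C\rho^d\|w\|^2$. Hence $\max\lambda_1\le E:=\tau_1\rho^{-\alpha}+C\rho^d$ for all $K$.

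Suppose that the gap is empty along a sequence $K\to\infty$. By compactness and lower semicontinuity, we obtain a point $\bxi$ and a two-dimensional space of Bloch functions, constant on $\{\chi=1\}$, on which the Rayleigh quotient of $a(\bxi;1)$ is at most $E$. If $\bxi\notin\Lambda$, the constant is zero. An element orthogonal to $\phi_1$ then has quotient at least $\tau_2\rho^{-\alpha}-C\rho^d>E$. If $\bxi\in\Lambda$, take an element with zero mean. It has the form $w-\int w$, with $w$ supported in $\overline B$ and $\|w\|=1$. Let $w_\perp$ be the component of $w$ orthogonal to $\phi_1$. Since $\int\phi_1=c\rho^{d/2}$, we have $\|w_\perp\|^2+|\int w|^2\ge c\rho^d$. So the quotient is at least
$$
\frac{\rho^{-\alpha}\bigl(\tau_1+(\tau_2-\tau_1)\|w_\perp\|^2\bigr)-C\rho^d}{1-|\int w|^2}\ge\tau_1\rho^{-\alpha}+c\rho^{d-\alpha}-C\rho^d>E
$$
for small $\rho$. This contradiction proves the claim.

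The maximum of $\lambda_1$ is not attained on $\Lambda$, where $\lambda_1=0$. So, under \eqref{parity}, Theorem \ref{generic} provides coefficients for which $\A$ has an edge of type (D).

3. Two questions are left open. We do not know whether $d=\alpha=1$ is the only pair for which eigenvalues can occur under \eqref{c1} and \eqref{c2}. We also do not know whether Theorem \ref{generic} holds for $\alpha=1$ in odd dimensions.

\begin{thebibliography}{99}

\bibitem{Gen} \emph{Absence of flat bands for generic periodic tensors}, preprint, arXiv:2612.10563.

\bibitem{BL} Y.~Benyamini, J.~Lindenstrauss, \emph{Geometric nonlinear functional analysis}, Vol.~1, Amer. Math. Soc., Providence, RI, 2000.

\bibitem{BSu99} M.~Sh.~Birman, T.~A.~Suslina, \emph{Periodic magnetic Hamiltonian with variable metric. The problem of absolute continuity}, Algebra i Analiz \textbf{11} (1999), no.~2, 1--40.

\bibitem{BSu03} M.~Sh.~Birman, T.~A.~Suslina, \emph{Second order periodic differential operators. Threshold properties and homogenization}, Algebra i Analiz \textbf{15} (2003), no.~5, 1--108.

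\bibitem{BSu04} M.~Sh.~Birman, T.~A.~Suslina, \emph{Homogenization of a multidimensional periodic elliptic operator in a neighborhood of the edge of an internal gap}, Zap. Nauchn. Sem. POMI \textbf{318} (2004), 60--74.

\bibitem{CCKW1} X.~Chen, Z.-Q.~Chen, T.~Kumagai, J.~Wang, \emph{Quantitative periodic homogenization for symmetric non-local stable-like operators}, arXiv:2409.08120.

\bibitem{CCKW2} X.~Chen, Z.-Q.~Chen, T.~Kumagai, J.~Wang, \emph{High-order convergence rates of periodic homogenization for symmetric L\'evy type operators}, arXiv:2606.29131.

\bibitem{Ew} P.~P.~Ewald, \emph{Die Berechnung optischer und elektrostatischer Gitterpotentiale}, Ann. Phys. \textbf{369} (1921), 253--287.

\bibitem{Fi} N.~Filonov, \emph{Second-order elliptic equation of divergence form having a compactly supported solution}, J. Math. Sci. \textbf{106} (2001), 3078--3086.

\bibitem{FK} N.~Filonov, I.~Kachkovskiy, \emph{On the structure of band edges of 2-dimensional periodic elliptic operators}, Acta Math. \textbf{221} (2018), 59--80.

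\bibitem{FS} N.~Filonov, A.~V.~Sobolev, \emph{Absence of the singular continuous component in spectra of analytic direct integrals}, J. Math. Sci. \textbf{136} (2006), 3826--3831.

\bibitem{Fr} L.~Friedlander, \emph{On the spectrum of a class of second order periodic elliptic differential operators}, Comm. Math. Phys. \textbf{229} (2002), 49--55.

\bibitem{KPZ} M.~Kassmann, A.~Piatnitski, E.~Zhizhina, \emph{Homogenization of L\'evy-type operators with oscillating coefficients}, SIAM J. Math. Anal. \textbf{51} (2019), 3641--3665.

\bibitem{Ka} T.~Kato, \emph{Perturbation theory for linear operators}, Springer, Berlin, 1995.

\bibitem{KNW} K.~Kim, S.~Nowak, M.~Weidner, \emph{Quantitative periodic homogenization and uniform regularity for nonlocal equations}, arXiv:2610.37209.

\bibitem{KR} F.~Klopp, J.~Ralston, \emph{Endpoints of the spectrum of periodic operators are generically simple}, Methods Appl. Anal. \textbf{7} (2000), 459--463.

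\bibitem{Ku} P.~Kuchment, \emph{An overview of periodic elliptic operators}, Bull. Amer. Math. Soc. \textbf{53} (2016), 343--414.

\bibitem{Mo} A.~Morame, \emph{Absence of singular spectrum for a perturbation of a two-dimensional Laplace--Beltrami operator with periodic electromagnetic potential}, J. Phys. A \textbf{31} (1998), 7593--7601.

\bibitem{PSSZ1} A.~Piatnitski, V.~Sloushch, T.~Suslina, E.~Zhizhina, \emph{Operator estimates in homogenization of L\'evy-type operators with periodic coefficients}, arXiv:2412.20408.

\bibitem{PSSZ2} A.~Piatnitski, V.~Sloushch, T.~Suslina, E.~Zhizhina, \emph{Homogenization of L\'evy-type operators: operator estimates with correctors}, arXiv:2601.06832.

\bibitem{Po} L.~S.~Pontryagin, \emph{Hermitian operators in spaces with indefinite metric}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{8} (1944), 243--280.

\bibitem{ST} S.~G.~Sista, V.~Tewary, \emph{Generic simplicity of spectral edges and applications to homogenization}, arXiv:1807.00917.

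\bibitem{So} A.~V.~Sobolev, \emph{Absolute continuity of the periodic magnetic Schr\"odinger operator}, Invent. Math. \textbf{137} (1999), 85--112.

\bibitem{Su} T.~Suslina, \emph{Absolute continuity of the spectrum of periodic operators of mathematical physics}, Journ\'ees \'Equations aux d\'eriv\'ees partielles (2000), article no.~18.

\bibitem{TY} Z.~Tao, M.~Yang, \emph{Band edges of periodic Schr\"odinger operators are generically isolated and nondegenerate}, arXiv:2608.30189.

\bibitem{Th} L.~E.~Thomas, \emph{Time dependent approach to scattering from impurities in a crystal}, Comm. Math. Phys. \textbf{33} (1973), 335--343.

\end{thebibliography}

\end{document}
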